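# Bound states of solitonic vortices and dark solitons in elongated Bose–Einstein condensates, with and without axial trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of bound solitonic states of the 2D and 3D Gross–Pitaevskii equation with harmonic transverse confinement. Co-rotating vortices are shown to form a static bound state with no axial trap at all, at every chemical potential for which the dark soliton is snake-unstable. Pairs of dark solitons and vortex dipoles cannot do so. In a weak axial trap we construct chains of any number of dark solitons or counter-rotating solitonic vortices, up to arbitrarily high chemical potential. Their equilibrium distances obey an explicit law whose error vanishes at large aspect ratio. These distances grow logarithmically with the aspect ratio, whereas the co-rotating vortices stay at a bounded distance. In the same limit, every soliton chain has the snaking threshold of a single soliton.

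## I. Introduction

An elongated Bose–Einstein condensate with repulsive interactions supports two basic solitary waves. At low chemical potential the relevant one is the planar dark soliton. At higher values its nodal plane bends, and it gives way to a solitonic vortex [1–4]. Experiments can follow several such waves in one cloud [5,6], which makes their mutual forces accessible.

In one dimension (1D), dark solitons repel each other and a harmonic trap can hold them at rest [7,8]. Pelinovsky justified this balance in the Thomas–Fermi limit, in detail for two solitons and with a discussion of longer chains [9]. In higher dimensions, solitonic vortices have been constructed rigorously in strips and cylinders with Neumann walls [10–13]. Those solutions are single solitary waves, whose vortices share one cross section.

Multidimensional bound states were computed by Morera Navarro, Guilleumas, Mayol and Muñoz Mateo [14]. For selected aspect ratios they found pairs of dark solitons and of counter- and co-rotating vortices, and examined their stability numerically. They attributed all these equilibria to a repulsion balanced by the buoyancy force of the trap. They left open the vortex families at higher chemical potential and analytical expressions for the distances beyond 1D.

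Here we treat these questions analytically, in 2D and 3D and for any number of waves. The trap-balance picture turns out to be correct for dark solitons and for counter-rotating vortices, with a different interaction range for each. It fails for co-rotating vortices, which remain bound when the axial trap is removed. To our knowledge this trap-free state has not been reported before.

The chains are built by a Lyapunov–Schmidt reduction of the type used in Refs. [9,15]. The co-rotating state comes from a mountain pass, whose escape to infinity is excluded by a momentum-flux identity. The idea that the sign of a force depends on the relative orientation of two tails is known for Bloch walls, which also form bound states [16], and for vector Allen–Cahn layers [17]. Mountain-pass orbits of finite-dimensional multi-well systems were studied in Ref. [18].

Section II sets up the model and Sec. III describes single solitary waves. Section IV deals with the states held by the trap and Sec. V with those that survive without it. Section VI summarizes the results and their limits.

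## II. Mean field model

We measure lengths in units of $\sqrt{\hbar/m\omega_\perp}$ and energies in units of $\hbar\omega_\perp/2$, and absorb the coupling constant in $\psi$. Stationary states solve

$$F_\varepsilon(\psi)\equiv\left(-\Delta+r^2+\varepsilon^2z^2-\mu+|\psi|^2\right)\psi=0, \tag{1}$$

where $1/\varepsilon=\lambda=\omega_\perp/\omega_z$ is the aspect ratio. There are $n$ transverse coordinates, $y$ in 2D and $(x,y)$ in 3D, and $r$ is the distance to the axis. The case $\varepsilon=0$ is the *waveguide*. We fix $\mu>n$ and consider bounded solutions. The positive constants $C,c,\delta$ never depend on $\varepsilon$.

Let $\eta(r)>0$ be the ground state of the waveguide and $G(r,z)>0$ that of the trap, with $G=\eta$ at $\varepsilon=0$. Both are nonincreasing in $r$ and $|z|$. By the comparison principle for logistic equations [19], every bounded nonnegative subsolution of Eq. (1) lies below $G$. (For $\varepsilon=0$, first take the supremum over $z$.) Kato's inequality then gives, for every solution,

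$$|\psi|\le G\le\eta<\sqrt\mu .$$

The second variation of the energy at $\psi$ is

$$Q_\psi(\phi)=\int\bar\phi\,L_-[\psi]\phi+2(\mathrm{Re}\,\bar\psi\phi)^2,\qquad L_-[\psi]=-\Delta+r^2+\varepsilon^2z^2-\mu+|\psi|^2 .$$

For real $\psi$ we put $L_+=L_-+2\psi^2$. The Bogoliubov equations are then $L_+\phi_1=\omega\phi_2$ and $L_-\phi_2=\omega\phi_1$.

Vortex states are sought in the class $X$ of functions $\psi=u+iv$ with $u$ even in $y$, $v$ odd in $y$, and both even in $x$.

The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the real $L^2$ product and norm *on a cross section*, and $\|\cdot\|_2$ is the norm on the whole space. With $h=-\Delta_\perp+r^2-\mu+\eta^2\ge0$, the excitation energy in the waveguide is

$$E(\psi)=\int\left[\tfrac12\|\psi_z\|^2+W(\psi)\right]dz,\qquad W(\psi)=\tfrac12\langle\psi,h\psi\rangle+\tfrac14\big\||\psi|^2-\eta^2\big\|^2 .$$

The axial momentum flux $H_\psi(z)=\|\psi_z\|^2-2W(\psi)$ satisfies

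$$2\langle F_\varepsilon(\psi),\psi_z\rangle=-H_\psi'+\varepsilon^2z^2\left(\|\psi\|^2\right)' . \tag{2}$$

We use four standard tools.

**(T1)** For a Schrödinger operator $A$ and $\zeta>0$, one has $\int\zeta f\,A(\zeta f)=\int\zeta^2|\nabla f|^2+f^2\zeta A\zeta$. Thus $A\zeta\ge c\zeta$ in a region implies $A\ge c$ on functions vanishing outside it.

**(T2)** Let $[w]_z$ be the $H^2$ norm of $w$ plus the $L^2$ norm of $r^2w$ on the slab $|z'-z|<1$. It is bounded by the $L^2$ norms of $w$ and $(-\Delta+r^2)w$ on the doubled slab. It controls $\sup|w|$, $\|\nabla w\|$ and $\|rw\|$ at $z$.

**(T3)** If $w_{zz}=A(z)w+f$ with a transverse operator $A(z)\ge k^2$, then $\|w\|''\ge k^2\|w\|-\|f\|$ weakly. Hence $\|w\|$ can be compared with exponentials.

**(T4)** If $\sum\theta_j(z)^2=1$, then $Q(\phi)=\sum Q(\theta_j\phi)-\sum\int\theta_j'^2|\phi|^2$.

## III. Single solitonic states in a waveguide

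### A. Decay rates

Let $\kappa_s^2$ be the lowest eigenvalue of $h+2\eta^2$, and $\kappa_v^2$ the lowest eigenvalue of $h$ on $y$-odd functions. Both are positive and simple. We normalize the eigenfunctions to unit norm, with $\chi_s>0$ and $y\chi_v\ge0$. Density perturbations decay along the axis at the rate $\kappa_s$, and transverse flows at the rate $\kappa_v$. Our vortex results depend on the flow having the longer range.

**Lemma 1.** *One has $\kappa_s^2<2\eta(0)^2$ and $\kappa_v^2\le(n+4)/\mu$. If $\mu\ge n+2$, then $\kappa_v<\kappa_s$.*

*Proof.* Put $\rho=\eta^2$, $M=\rho(0)$ and $s=r^2$. In this proof a bar denotes the transverse average with weight $\rho$. Let $t=n/\bar s$ and $K=\|\nabla\eta\|^2/\|\eta\|^2$. The trial functions $\eta$ and $y\eta$ give $\kappa_s^2<2M$ and $\kappa_v^2\le t$.

The equation for $\eta$, the virial identity and the uncertainty principle read $\mu=K+\bar s+\bar\rho$, $\ \bar s=K+n\bar\rho/4$ and $K\bar s\ge n^2/4$. Therefore

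$$\mu\le\frac{n+4}{t}-\frac{(4-n)t}{4},$$

which proves the bound on $\kappa_v$. For $\mu\ge n+2$ it also gives $t<4/3$. Since $0=\inf\operatorname{spec}h\le n-\mu+M$, we then have $M\ge2>3t/2$. It remains to show that $\kappa_s^2>t$.

First, $\gamma=-d\ln\rho/ds=-\eta'/(r\eta)\ge0$ is nondecreasing. Indeed, differentiating the equation for $\eta$ in $r$ gives

$$(r^{n+1}\rho\gamma')'=2r^{n+1}\rho\,(\gamma^2+\gamma\rho-1).$$

On a maximal interval where $\gamma'<0$, the function $r^{n+1}\rho\gamma'$ is negative and vanishes at both ends, which may be $0$ or $\infty$. The bracket must then be negative at one point and positive at a later one. This is impossible, because $\gamma$ and $\rho$ both decrease there.

Let $p(s)\propto\rho s^{n/2-1}$ be the probability density of $s$. Writing the variance as a double integral and applying the Cauchy–Schwarz inequality gives the known bound [20]

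$$\operatorname{Var}f\le\int f_s^2\,T\,ds,\qquad T(s)=\int_s^\infty(s'-\bar s)\,p(s')\,ds' .$$

The function $2sp/t-T$ vanishes at $0$ and $\infty$. Its derivative $sp\,(1-2\gamma/t)$ can only change sign from positive to negative. Hence $T\le2sp/t$, and radial functions obey

$$\overline{|\nabla f|^2}\ge2t\operatorname{Var}f . \tag{3}$$

Monotonicity of $\gamma$ also gives $\rho(s+s_0)\le\rho(s)\rho(s_0)/M$. Since $n\le2$, the probability that $s>s_0$ is at most $\rho(s_0)/M$. In other words, the probability that $\rho<\theta M$ is at most $\theta$. Consequently

$$\overline{\left(\frac{2t}{t+2\rho}\right)}\le\int_0^1\frac{2t\,d\theta}{t+2M\theta}=\frac tM\ln\left(1+\frac{2M}t\right)<\frac23\ln4<1. \tag{4}$$

Take $f=\chi_s/\eta$. By Eq. (3),

$$\kappa_s^2\,\overline{f^2}=\overline{|\nabla f|^2}+2\overline{\rho f^2}\ge t\,\overline{f^2}+\left[\overline{(t+2\rho)f^2}-2t\,(\bar f)^2\right].$$

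The last bracket is positive by Eq. (4) and the Cauchy–Schwarz inequality. ∎

### B. Dark soliton and solitonic vortex

On real functions, and on $X$, the functional $W$ vanishes only at $\pm\eta$. Its Hessian $\mathcal A$ there acts as $h+2\eta^2$ on $u$ and as $h$ on $v$, and is positive definite. For a finite-energy solution in either class, every limit of translates to $z\to\pm\infty$ has zero energy. The solution therefore tends to $\eta$ or $-\eta$ at each end, exponentially by (T2) and (T3).

For $u\ge0$, $W(\psi)$ controls $\|\nabla_\perp(\psi-\eta)\|^2+\|r(\psi-\eta)\|^2$. The direct method thus gives a minimizer of $E$ on $z>0$ among real functions vanishing at $z=0$. Its odd extension is the dark soliton $S$, which we take to connect $-\eta$ to $\eta$. We define

$$\sigma(\mu)=\inf\operatorname{spec}L_-[S]\quad\text{on }y\text{-odd functions}.$$

The soliton is snake-unstable when $\sigma<0$. Numerically, this sets in at $2.65\,\hbar\omega_\perp$ in 3D [3,4].

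**Lemma 2.** *The only real finite-energy solutions in the waveguide are $\pm\eta$ and the translates of $\pm S$. The soliton is axisymmetric, $S_z>0$, and*

$$n+2-\mu\le\sigma(\mu)\le n+2-\mu/2. \tag{5}$$

Thus $\sigma<0$ for all chemical potentials above $3\hbar\omega_\perp$ in 2D and $4\hbar\omega_\perp$ in 3D. By Lemma 1, $\sigma<0$ always implies $\kappa_v<\kappa_s$.

*Proof.* We use the sliding method [21]. Let $\psi$ be a real solution tending to $\eta$ as $z\to+\infty$, and put $S_t=S(\cdot,z-t)$. For small $\delta$, the set

$$K_t=\{\psi\le\eta-\delta\}\cap\{S_t\ge-\eta+\delta\}$$

is bounded, locally uniformly in $t$, and is empty for large $t$.

If $S_t\le\psi$ on $K_t$, then $S_t\le\psi$ everywhere. Indeed, wherever $S_t>\psi$, both functions are then within $\delta$ of $\eta$ or both within $\delta$ of $-\eta$. Testing the difference of their equations with $w=(S_t-\psi)_+$ gives $(\kappa_s^2-C\delta)\|w\|_2^2\le0$.

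Now decrease $t$ from $+\infty$. By the strong maximum principle and the previous paragraph, $S_t\le\psi$ persists until $S_t\equiv\psi$. If that never happens, $\psi=\eta$. Applied to $S$ and its rotations, this argument gives monotonicity and axial symmetry.

The lower bound in Eq. (5) follows by dropping $S^2$ from $L_-$. For the upper bound, sliding the supersolution $\sqrt\mu\tanh[\sqrt{\mu/2}\,(z+t)]$ down to $t=0$ on $z>0$ shows that $S^2\le\mu\tanh^2(\sqrt{\mu/2}\,z)$. Then use the trial function $y\,e^{-r^2/2}\operatorname{sech}(\sqrt{\mu/2}\,z)$. ∎

**Lemma 3.** *If $\sigma<0$, the waveguide has a solitonic vortex $V=u+iv\in X$ connecting $-\eta$ to $\eta$. It satisfies $V(\cdot,-z)=-\overline{V(\cdot,z)}$, with $u>0$ for $z>0$ and $v>0$ for $y>0$.*

*Let $(P,\kappa,\chi)$ be $(S,\kappa_s,-\chi_s)$ or, if $\sigma<0$, $(V,\kappa_v,i\chi_v)$. There is $a>0$ such that*

$$[P-\eta-a\chi e^{-\kappa z}]_z\le Ce^{-(\kappa+\delta)z},\qquad z>0. \tag{6}$$

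*Fix a smooth bump $\vartheta(z)\ge0$ supported in $|z|<1$ and put $Z=\vartheta P_z$. Then $Q_P(\phi)\ge c\|\phi\|_2^2$ for $\phi\perp Z$, where $\phi$ is real for $S$ and lies in $X$ for $V$.*

*Proof.* *Existence.* We minimize under symmetry, as in Ref. [12]. Take a minimizer of $E$ on $z>0$ in $X$, subject to $u=0$ at $z=0$. We may assume $u\ge0$ and $yv\ge0$, and extend it by reflection. If $v\equiv0$ the minimizer is $S$. This is excluded, because $\sigma<0$ provides an imaginary perturbation that lowers its energy. The strict signs follow from the strong maximum principle.

*Monotonicity.* This step and the next adapt an argument for domain walls [22]. Apply Steiner symmetrization in $z$ to $\eta-|u|$ and to $|v|$. The gradient terms of $E$ do not increase. Neither does the coupling $-\frac12\int(\eta^2-u^2)v^2$, by the Hardy–Littlewood inequality. The other terms and the constraint are unchanged. We may therefore fix a minimizer with $u_z\ge0$ and $yzv_z\le0$. The differentiated equations

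$$(L_-+2u^2)u_z=-2uv\,v_z,\qquad(L_-+2v^2)v_z=-2uv\,u_z$$

then give $u_z>0$ everywhere and $yzv_z<0$ for $yz\ne0$.

*Coercivity.* The form $Q_V(\phi_1+i\phi_2)$ splits into two sectors according to parity in $z$. For $\phi_1$ odd and $\phi_2$ even,

$$Q_V=\int\phi_1L_-\phi_1+\phi_2L_-\phi_2+2(u\phi_1+v\phi_2)^2 .$$

Each term is nonnegative, by (T1) with $\zeta=u$ on $z>0$ and $\zeta=v$ on $y>0$. If $Q_V=0$, then $\phi_1$ is a multiple of $u\notin L^2$. So $\phi_1=0$, and then $\phi_2=0$.

In the other sector write $\phi_1=u_zf$ and $\phi_2=v_zg$. Then (T1) gives

$$Q_V\ge\int u_z^2|\nabla f|^2+v_z^2|\nabla g|^2+2|uvu_zv_z|(f-g)^2 .$$

Thus $Q_V\ge0$, with kernel spanned by $V_z$. The same holds for $Q_S$, by (T1) with $\zeta=S_z$. The essential spectrum starts at $\kappa^2>0$ and $Z$ is not orthogonal to $P_z$, so coercivity follows.

*Tails.* The function $w=P-\eta$ solves $w_{zz}=\mathcal Aw+O(|w|^2)$. The lowest eigenvalue of $\mathcal A$ in the relevant class is $\kappa^2$, and it is simple. For $V$ this uses Lemma 1. By (T2) and (T3), $[w]_z=O(e^{-kz})$ for every $k<\kappa$. Projecting the equation on $\chi$ and on its complement gives Eq. (6) with some real $a$.

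Finally, $b=\langle w,\chi\rangle$ is positive and satisfies

$$\kappa^2b-b''=\begin{cases}\langle(\eta-S)^2(2\eta+S),\chi_s\rangle,&P=S,\\ \langle(\eta^2-|V|^2)v,\chi_v\rangle,&P=V.\end{cases}$$

Both expressions are nonnegative. Hence $b(z)\ge b(0)e^{-\kappa z}$, and $a>0$. ∎

## IV. Bound solitonic states held by the trap

### A. Background

Put $R=\varepsilon^{-3/4}$. Define the weight $\beta(z)=1$ for $|z|\le R$ and $\beta(z)=\varepsilon$ otherwise.

**Lemma 4.** *For small $\varepsilon$, $[G-\eta]_z\le C\varepsilon^2(1+z^2)$ when $|z|\le2R$. Moreover $L_+[G]\ge c\beta$, and $L_-[G]\ge2/(\mu+1)$ on $y$-odd functions.*

*Proof.* Let $\tilde\eta$ be the waveguide ground state at chemical potential $\mu-R^{-2}-36\varepsilon^2R^2$. For $|z_0|\le4R$, the central arch of $\tilde\eta\cos[(z-z_0)/R]$ is a subsolution of Eq. (1). Hence $\tilde\eta\le G\le\eta$ on $|z|\le4R$, and $w=\eta-G$ tends to zero uniformly there. Now apply (T3) and (T2) to

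$$w_{zz}=(h+\eta G+G^2)w-\varepsilon^2z^2G .$$

This proves the first claim.

The function $\zeta=\varepsilon zG+G_z$ vanishes at $z=0$ and solves $(L_++2\varepsilon)\zeta=2\varepsilon zG^3$. So $\zeta\ge0$ for $z>0$, and there

$$L_+(-G_z)=2\varepsilon^2zG\ge2\varepsilon(-G_z).$$

By (T1), $L_+\ge2\varepsilon$ on functions vanishing at $z=0$. By the first claim, $L_+\ge\kappa_s^2/2$ on functions supported in $|z|\le2R$. Tool (T4) joins these bounds with an error $O(R^{-2})=o(\varepsilon)$.

For the last claim use (T1) on $y>0$ with $\zeta=(\mu+1)yG-G_y$, for which

$$L_-\zeta=2yG-2(\mu+1-G^2)G_y\ge\frac{2\zeta}{\mu+1}.\qquad∎$$

### B. Chains and equilibrium distances

Let $\mathcal N=\int(\eta^2-|P|^2)>0$ be the particle number depleted by one wave, in our units. For $N$ waves at positions $z_j$, with gaps $d_j=z_{j+1}-z_j$, define

$$U=\varepsilon^2\mathcal N\sum_{j=1}^Nz_j^2+4\kappa a^2\sum_{j=1}^{N-1}e^{-\kappa d_j}.$$

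This function is strictly convex and has a unique minimizer $(z_j^*)$.

**Theorem 1.** *Fix $N\ge2$. Let $P=S$ with any $\mu>n$, or $P=V$ with any $\mu$ such that $\sigma(\mu)<0$. For all sufficiently large $\lambda$, Eq. (1) has a solution made of $N$ copies of $P$, at positions $z_j=z_j^*+O(\lambda^{-\delta})$. It differs uniformly from the profile (9) below by $O(\lambda^{-5/4})$. Neighboring waves are mirror images, so vortex circulations alternate. The gaps are*

$$d_j=\frac1\kappa\ln\frac{2\kappa^3a^2\lambda^2}{\mathcal N\,j(N-j)\ln\lambda}+o(1). \tag{7}$$

*For $N=2$ the half separation is, up to $O(\lambda^{-\delta})$, the root $q$ of*

$$q\,e^{2\kappa q}=2\kappa^2a^2\lambda^2/\mathcal N. \tag{8}$$

*Proof.* *Positions.* Put $\ell=\ln\lambda$. At the minimizer, $\sum z_j=0$ and

$$2\kappa^2a^2e^{-\kappa d_j}=\varepsilon^2\mathcal N\sum_{i>j}z_i .$$

For $N=2$ this is Eq. (8). In general, the last sum is a combination of the gaps with positive coefficients that add up to $j(N-j)/2$. Comparison with equal gaps $2\ell/\kappa$ gives $U\le C\varepsilon^2\ell^2$. Thus $|z_j|\le C\ell$ and $\kappa d_j\ge2\ell-O(\ln\ell)$. The sum is therefore of exact order $\ell$, so $\kappa d_j=2\ell-\ln\ell+O(1)$. Substituting back yields Eq. (7).

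*Approximate solution.* Let $(z_j)$ range over the unit ball around $(z_j^*)$, where $e^{-\kappa d_j}\le C\varepsilon^2\ell$. Put $\tau_j=(-1)^{N-j}$ and $P_j=P(\cdot,\tau_j(z-z_j))$, and define $Z_j$ from $Z$ in the same way. Set

$$\Phi=\eta+\sum_j(P_j-\tau_j\eta)+\Theta(z)(G-\eta). \tag{9}$$

The smooth cutoff $\Theta$ vanishes for $|z|\le\ell^2$. It equals $1$ for $z\ge\ell^2+1$ and $(-1)^N$ for $z\le-\ell^2-1$. We work with real axisymmetric functions for $S$, and in $X$ for $V$.

For $|z|\le\ell^2+1$, the interaction terms in $F_\varepsilon(\Phi)$ are products of two tails and are $O(\varepsilon^2\ell)$ on each slab. The trap and cutoff terms are $O(\varepsilon^2\ell^4)$ by Lemma 4. Farther out, $\Phi\mp G=O(e^{-\kappa(|z|-C\ell)})$. Hence

$$\|\beta^{-1/2}F_\varepsilon(\Phi)\|_2\le C\varepsilon^2\ell^5 .$$

*Correction.* Apply (T4) with cutoffs $\theta_j$ equal to one for $|z-z_j|\le\ell/(4\kappa)$ and zero for $|z-z_j|\ge\ell/(2\kappa)$, completed by a function $\theta_0$. On the support of $\theta_j$, the coefficients of $Q_\Phi$ and $Q_{P_j}$ differ by $o(1)$. On the support of $\theta_0$, those of $Q_\Phi$ and $Q_G$ differ by $o(\beta)$. The localization error is $O(\ell^{-2})$ and is supported where $\beta=1$. Lemmas 3 and 4 give

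$$Q_\Phi(\phi)\ge c\int\beta|\phi|^2\qquad\text{for }\phi\perp Z_1,\dots,Z_N .$$

The problem $F_\varepsilon'(\Phi)\phi=f+\sum c_jZ_j$, with $\phi\perp Z_j$, is therefore uniquely solvable. Testing with $Z_j$ bounds $|c_j|$ by $C(\|\phi\|_2+\|f\|_2)$, and so

$$\|\phi\|_*\equiv\|(-\Delta+r^2+\varepsilon^2z^2)\phi\|_2\le C\varepsilon^{-1/2}\|\beta^{-1/2}f\|_2\le C\varepsilon^{-1}\|f\|_2 .$$

The norm $\|\cdot\|_*$ controls all slab norms uniformly in $\varepsilon$. The residual contributes $O(\varepsilon^{3/2}\ell^5)$ to $\phi$. On the ball $\|\phi\|_*\le\varepsilon^{5/4}$, the quadratic and cubic terms contribute a map with Lipschitz constant $O(\varepsilon^{1/4})$. The contraction principle gives $\phi$ in this ball, depending continuously on the positions, such that $\psi=\Phi+\phi$ solves

$$F_\varepsilon(\psi)=\sum_jc_jZ_j .$$

*Force balance.* Let $m_j=(z_j+z_{j+1})/2$ for $0<j<N$, and put $m_0=z_1-2\ell/\kappa$ and $m_N=z_N+2\ell/\kappa$. We decrease $\delta$ as needed. Near an interior midpoint, Eq. (6) gives

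$$\psi=\tau_j\eta\pm a\chi\left(e^{-\kappa(z-z_j)}+e^{-\kappa(z_{j+1}-z)}\right)+O(\varepsilon^{1+\delta}).$$

The two tails have the same sign because the waves are mirror images. Expanding $W$ to second order,

$$H_\psi(m_j)=-4\kappa^2a^2e^{-\kappa d_j}+O(\varepsilon^{2+\delta}). \tag{10}$$

At $m_0$ and $m_N$ the flux is $O(\varepsilon^{5/2})$.

Integrate Eq. (2) over $[m_{j-1},m_j]$, where $[\psi-P_j]_z\le C\varepsilon\ell^{1/2}$. Integrate the trap term by parts, using the primitive $\|\psi\|^2-\|\eta\|^2$. Since $|P|$ is even in $z$, this term equals $2\varepsilon^2\mathcal Nz_j+O(\varepsilon^{2+\delta})$. We obtain

$$2c_j\int\langle Z_j,\psi_z\rangle\,dz=\frac{\partial U}{\partial z_j}+O(\varepsilon^{2+\delta}).$$

The Hessian of $U$ is at least $2\varepsilon^2\mathcal N$. The right-hand side therefore points outward on the sphere of radius $\varepsilon^{\delta/2}$ around $(z_j^*)$, and vanishes somewhere inside by Brouwer's theorem. The integrals on the left stay away from zero, so all $c_j$ vanish at that point. ∎

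As a check, the 1D soliton of width $\xi=\sqrt{2/\mu}$ has $\kappa=2/\xi$, $a=2\sqrt\mu$ and $\mathcal N=2\mu\xi$. Equation (8) then becomes $(q/\xi)e^{4q/\xi}=4\mu^2\lambda^2$, which is the 1D law of Ref. [14] in our units. Equation (7) with $N=2$ reproduces the expansion of Ref. [9].

In 2D and 3D the leading term $q\sim\kappa^{-1}\ln\lambda$ and Lemma 1 have three consequences at large $\lambda$:

- The 1D law evaluated at peak density underestimates the soliton distance, since $\kappa_s^2<2\eta(0)^2$.
- A vortex dipole is wider than a soliton pair, since $\kappa_v<\kappa_s$.
- For the dipole, the coefficient of $\ln\lambda$ is at least $\sqrt{\mu/(n+4)}$, and so grows without bound with $\mu$.

These agree with the trends computed in Ref. [14].

### C. Snaking instability

**Theorem 2.** *Consider the $N$-soliton chain of Theorem 1 at sufficiently large $\lambda$, and its Bogoliubov modes that are odd in $y$. In 3D these represent, up to rotation, all azimuthal numbers $l\ge1$. Their frequencies are real or purely imaginary. If $\sigma(\mu)>0$, all are real. If $\sigma(\mu)<0$, at least $N$ independent modes grow exponentially.*

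*Proof.* On $y$-odd functions we have $L_+[S]\ge c$ by Lemma 3, $L_-[S]\ge\sigma$, and $L_\pm[G]\ge2/(\mu+1)$. The partition used above gives

$$L_+[\psi]\ge c,\qquad L_-[\psi]\ge\min\{\sigma,2/(\mu+1)\}-o(1).$$

The Bogoliubov equations become $L_-\phi_2=\omega^2L_+^{-1}\phi_2$. Hence $\omega^2$ is real, and it is positive when $\sigma>0$.

If $\sigma<0$, place a compactly supported negative direction of $L_-[S]$ at each soliton. This shows that $L_-[\psi]$ has at least $N$ negative eigenvalues. The eigenvalues of $L_-+\nu^2L_+^{-1}$ increase strictly with $\nu>0$. They are all positive for $\nu>\mu$, because $L_-\ge L_+-2\mu$ and $L_++\nu^2L_+^{-1}\ge2\nu$. Each negative eigenvalue thus crosses zero and gives a mode with $\omega=i\nu$. ∎

## V. Bound solitonic states without axial trap

A static pair of mirror-image waves cannot exist in the waveguide. For any finite-energy solution, $H_\psi$ is constant by Eq. (2) and integrable, so it vanishes. If $\psi$ is even in $z$, this forces $W=0$, and hence $|\psi|=\eta$, at $z=0$. The strong maximum principle gives $|\psi|\equiv\eta$, and Eq. (1) then makes the phase constant. This excludes symmetric soliton pairs and dipoles of vortex lines or rings.

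Co-rotating vortices have a different symmetry. They belong to $X$ and satisfy

$$u\ \text{even in }z,\qquad v\ \text{odd in }z. \tag{11}$$

Such a state is invariant under the half-turn $(y,z)\to(-y,-z)$. We say that it *carries a co-rotating pair* if one of the following holds:

- Its phase winds by $2\pi$ along a loop in $z>0$, and therefore also along the rotated loop in $z<0$.
- Its phase winds by $4\pi$ along a loop that the half-turn maps to itself.

**Theorem 3.** *Let $\sigma(\mu)<0$.*

*(a) In the waveguide, Eq. (1) has a solution $\psi\in X$ with the symmetry (11) that carries a co-rotating pair. It tends exponentially to the same state $\eta$ at both ends. It satisfies $yzv>0$ for $yz\neq0$, and $0<E(\psi)\le2E(S)$.*

*(b) For all sufficiently large $\lambda$, the trapped equation has a solution with the same symmetry that carries a co-rotating pair inside a ball whose radius does not depend on $\lambda$.*

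The mechanism can be read from Eq. (10). The flow tails of two distant co-rotating vortices have opposite signs, which reverses the sign of the flux between them. An axial trap cannot balance a flux of that sign, so the vortices cannot move apart as the trap opens. Steps 2 and 3 below make this precise without assuming any shape for the state.

*Proof.* **Step 1: a trapped solution.** For $\varepsilon>0$, the grand-canonical energy relative to the ground state is

$$E_\varepsilon(\psi)=\int\tfrac12G^2|\nabla(\psi/G)|^2+\tfrac14(|\psi|^2-G^2)^2 .$$

We consider it on the functions in $X$ that satisfy Eq. (11) and have finite oscillator energy. This space embeds compactly in $L^2$ and $L^4$. The imaginary part is determined by its values in the quadrant $\Omega=\{y>0,\ z>0\}$ and vanishes on $\partial\Omega$. Put

$$J(u)=\min_vE_\varepsilon(u+iv).$$

The energy is strictly convex in $v^2$, so there is exactly one minimizer $v[u]$ that is nonnegative in $\Omega$. By compactness and uniqueness it depends continuously on $u$. The increment $J(u')-J(u)$ lies between the increments of $E_\varepsilon$ at fixed $v[u']$ and at fixed $v[u]$. Hence $J$ is $C^1$, with $J'(u)=\partial_uE_\varepsilon(u+iv[u])$. It is coercive and its gradient is the identity plus a compact map, so it satisfies the Palais–Smale condition.

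We have $J(\pm G)=0$. Every path from $G$ to $-G$ contains a point where $u/G$, and hence $\psi/G$, has zero mean on the unit ball. There Poincaré's inequality gives $J\ge c$, uniformly in $\varepsilon$. On the other hand, the path

$$u_t=G\,S(\cdot,|z|-t)/\eta,\qquad-\infty\le t\le\infty,$$

joins $G$ to $-G$ and has $J\le2E(S)$, because $G\le\eta$. The mountain pass theorem [23] gives a solution $\psi=u+iv[u]$ of Eq. (1) with $c\le E_\varepsilon(\psi)\le2E(S)$.

We need two of its properties. First,

$$L_-[\psi]\ge0\quad\text{on functions vanishing outside }\Omega. \tag{12}$$

If $v\not\equiv0$, then $v>0$ in $\Omega$ and this follows from (T1). If $v\equiv0$, it follows from the second variation of the minimization over $v$.

Second, solutions satisfy $E_\varepsilon=\frac14\int(G^4-|\psi|^4)$, so

$$\int(G^2-|\psi|^2)\ge c. \tag{13}$$

**Step 2: the flux through a long undisturbed region.** Changing $u$ to $-u$ if necessary, assume $u\ge0$ at the origin. By Lemmas 1 and 2 we can fix

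$$\kappa_v<k'<k<\min\{\kappa_s,2\kappa_v\}.$$

Fix a small $\delta$. Let $D$ be the largest number in $[0,\varepsilon^{-1/2}]$ such that $|\psi-G|<\delta$ for $|z|<D$. We claim that $D$ stays bounded as $\varepsilon\to0$. Suppose that $D\to\infty$ along a sequence.

The functions $v$ and $w=u-G$ satisfy

$$v_{zz}=(h+\varepsilon^2z^2+|\psi|^2-\eta^2)\,v,$$

$$w_{zz}=(h+\varepsilon^2z^2+u^2+uG+G^2-\eta^2)\,w+uv^2 .$$

For $|z|<D$, the two transverse operators are at least $\kappa_v^2-C\delta$ (on odd functions) and $\kappa_s^2-C\delta$, respectively. For small $\delta$, (T2) and (T3) first give $[v]_z\le Ce^{-k(D-|z|)/2}$. Thus $\|uv^2\|\le Ce^{-k(D-|z|)}$. Comparing $\|w\|$ with $Ce^{-kD}\cosh kz$ then gives

$$\alpha\equiv[w]_0\le Ce^{-kD}.$$

In particular, the slab $|z|<1$ contributes $o(1)$ to Eq. (13). Since $|\psi|\le G$, it follows that

$$I\equiv\int_{z>0}z\,(G^2-|\psi|^2)\ge c .$$

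Integrate Eq. (2) over $z>0$ for $\psi$ and for $G$, and subtract. At $z=0$ we have $v=u_z=G_z=0$, so

$$\|v_z(0)\|^2+2\varepsilon^2I=2W(u(0))-2W(G(0))\le C(\varepsilon^2\alpha+\alpha^2).$$

The inequality uses $W'(\eta)=0$ and $[G-\eta]_0\le C\varepsilon^2$. Since $\alpha\to0$, the term $C\varepsilon^2\alpha$ is absorbed on the left, and

$$\|v_z(0)\|+\varepsilon\le Ce^{-kD}. \tag{14}$$

Thus $D=O(\ln\lambda)$, which is less than $\varepsilon^{-1/2}$. By the definition of $D$, the maximum of $|\psi-G|$ on the section $z=D$ equals $\delta$.

**Step 3: the contradiction.** For $z\ge0$, the function $b=\langle v,\chi_v\rangle$ is nonnegative and $b(0)=0$. Because $|\psi|\le\eta$ and $v\chi_v\ge0$,

$$b''\le(\kappa_v^2+\varepsilon^2z^2)\,b\le k'^2b\qquad\text{on }[0,2D].$$

Hence $b(z)\le b'(0)\sinh(k'z)/k'$. By Eq. (14), for every fixed $s$,

$$b(D+s)\le Ce^{-(k-k')D+k's}\to0 .$$

By elliptic estimates and $|\psi|\le\eta$, a subsequence of $\psi(\cdot,D+\cdot)$ converges to a waveguide solution, locally in $C^1$ and uniformly on slabs. The limit has finite energy by Fatou's lemma. It is real, because $b\to0$ and $yv\ge0$ for $z>0$. It is not $\pm\eta$, because its distance from $\eta$ on one section is exactly $\delta$.

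By Lemma 2 the limit is a translate of $\pm S$. Passing to the limit in Eq. (12) gives $L_-[S]\ge0$ on the half-space $y>0$. This contradicts $\sigma<0$, so $D$ is bounded.

**Step 4: removing the trap.** Every sequence $\varepsilon\to0$ has a subsequence along which $\psi$ itself converges, in the same sense, to a waveguide solution $\psi_0=u_0+iv_0$. It has the symmetry (11), and $E(\psi_0)\le2E(S)$.

This limit is not $\eta$, because $D$ is bounded. It is not $-\eta$, because $u_0\ge0$ at the origin. It is not a translate of $\pm S$, because $u_0$ is even in $z$. Lemma 2 therefore gives $v_0\not\equiv0$, and $v_0>0$ in $\Omega$ by the strong maximum principle. By symmetry the limits at $z\to\pm\infty$ agree. Changing the sign of $u_0$ if necessary, both equal $\eta$.

**Step 5: circulation.** We show that $u_0<0$ somewhere on $\partial\Omega$. Otherwise the negative part $f$ of $u_0$, restricted to $\Omega$, vanishes on $\partial\Omega$ and decays exponentially. Testing the equation with it gives $\int fL_-f=0$. By (T1) with $\zeta=v_0$, $f$ is a multiple of $v_0$. Since $u_0>0$ somewhere in $\Omega$, the multiple is zero. Then $u_0>0$ everywhere by the strong maximum principle. Now (T1) with $\zeta=u_0$ makes the decaying zero mode $v_0$ a multiple of $u_0$, which is impossible because $v_0$ changes sign.

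Choose a point of $\partial\Omega$, off the edge $y=z=0$, where $u_0<0$. Take an arc through $\Omega$ that ends there and starts at a distant point of the $z$ axis, where $u_0>0$. Since $v_0>0$ in $\Omega$, the phase changes from $0$ to $\pi$ along the arc.

If the end point lies on $y=0$, the arc and its mirror image in $y$ form a loop in $z>0$ with winding $2\pi$. If it lies on $z=0$, the arc and its three mirror images form a loop with winding $4\pi$. This proves (a).

Windings along fixed loops are preserved under uniform convergence. Steps 4 and 5 apply to every sequence $\varepsilon\to0$, so (b) follows by contradiction. ∎

## VI. Conclusions

Static bound states in elongated condensates are of two kinds. Dark solitons and counter-rotating solitonic vortices are held together by the axial trap. They form chains of any length, whose distances follow from Eq. (7) in terms of three constants of a single wave. Co-rotating vortices need no axial trap. Their bound state exists wherever the dark soliton is snake-unstable, and in particular at every chemical potential above $3\hbar\omega_\perp$ in 2D and $4\hbar\omega_\perp$ in 3D.

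The results in a trap hold for sufficiently large aspect ratio, and we have not estimated how large it must be. Theorem 3 does not count the vortices; the computations of Ref. [14] indicate that more enter as $\mu$ grows. Theorem 2 covers only the non-axisymmetric modes of soliton chains. We have not proved stability against axisymmetric modes or the stability of the vortex states. These questions, and the existence of bound vortex rings, are natural next steps.

## References

[1] A. E. Muryshev, H. B. van Linden van den Heuvell, and G. V. Shlyapnikov, Phys. Rev. A **60**, R2665 (1999).

[2] J. Brand and W. P. Reinhardt, Phys. Rev. A **65**, 043612 (2002).

[3] S. Komineas and N. Papanicolaou, Phys. Rev. A **68**, 043617 (2003).

[4] A. Muñoz Mateo and J. Brand, Phys. Rev. Lett. **113**, 255302 (2014).

[5] A. Weller *et al.*, Phys. Rev. Lett. **101**, 130401 (2008).

[6] S. Serafini *et al.*, Phys. Rev. Lett. **115**, 170402 (2015).

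[7] G. Theocharis *et al.*, Phys. Rev. A **81**, 063604 (2010).

[8] M. Coles, D. E. Pelinovsky, and P. G. Kevrekidis, Nonlinearity **23**, 1753 (2010).

[9] D. Pelinovsky, *Asymptotic properties of excited states in the Thomas–Fermi limit*, arXiv:0911.4737.

[10] A. Aftalion and E. Sandier, *Solitons and solitonic vortices in a strip*, arXiv:2205.06031.

[11] A. Aftalion, P. Gravejat, and E. Sandier, *Bifurcating solitonic vortices in a strip*, arXiv:2411.16482.

[12] A. Aftalion and L. Nguyen, *Mountain pass for the Ginzburg–Landau energy in a strip: solitons and solitonic vortices*, arXiv:2512.01506.

[13] P. Gravejat and S. Parmeshwar, *Solitonic travelling waves for the Gross–Pitaevskii equation in a strip*, arXiv:2612.07776.

[14] I. Morera Navarro, M. Guilleumas, R. Mayol, and A. Muñoz Mateo, *Bound states of dark solitons and vortices in trapped multidimensional Bose–Einstein condensates*, arXiv:1807.10843 (2018).

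[15] M. del Pino, M. Kowalczyk, and J. Wei, Arch. Ration. Mech. Anal. **190**, 141 (2008).

[16] I. V. Barashenkov, S. R. Woodford, and E. V. Zemlyanaya, Phys. Rev. Lett. **90**, 054103 (2003).

[17] G. Fusco, *Periodic motions for multi-wells potentials and layers dynamic for the vector Allen–Cahn equation*, arXiv:2010.05628.

[18] R. Oliver-Bonafoux, *Non-minimizing connecting orbits for multi-well systems*, arXiv:2103.03318.

[19] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[20] T. Cacoullos, Ann. Probab. **10**, 799 (1982).

[21] H. Berestycki, F. Hamel, and R. Monneau, Duke Math. J. **103**, 375 (2000).

[22] S. Alama, L. Bronsard, A. Contreras, and D. E. Pelinovsky, Arch. Ration. Mech. Anal. **215**, 579 (2015).

[23] A. Ambrosetti and P. H. Rabinowitz, J. Funct. Anal. **14**, 349 (1973).
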